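\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Undecidability of Definability for Reducts of Ramsey Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-15mm}
\begin{abstract}
Bodirsky, Pinsker and Tsankov used canonical functions to decide existential and primitive positive definability between reducts of a finitely bounded homogeneous Ramsey structure, and left the first-order case open. We show that no algorithm decides, given such a structure and two of its reducts, whether the reducts are first-order interdefinable. We also construct a single such structure over which positive first-order definability and positive Horn definability are both undecidable.
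\end{abstract}

To classify the reducts of a structure, one must be able to tell when two of them define each other. For $\aleph_0$-categorical structures this amounts to comparing their automorphism groups. Many classifications, among them Agarwal's for the generic digraph (\cite{aga16}), make the comparison with the canonical functions of Bodirsky and Pinsker (\cite{bp11}). Ramsey theory replaces an arbitrary function by one which acts on types, and only finitely many such actions have to be inspected.

It is natural to hope that a machine could do the inspection. Bodirsky, Pinsker and Tsankov (\cite{bpt13}) proved that existential, existential positive and primitive positive definability are decidable for reducts of a finitely bounded homogeneous Ramsey structure. They asked about first-order definability. Mottet and Pinsker (\cite{mp21}) later used canonical functions to describe the model-complete cores of such reducts. Feller and Pinsker (\cite{fp26}) showed how to compute these cores and how to decide their bi-definability. They state the definability problems with the Ramsey structure as part of the input, and record that first-order interdefinability is still open.

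We prove that this problem is undecidable. The signature and the formulas defining the two reducts can be fixed in advance, so that only the list of forbidden substructures varies. In \cite{bpt13} the Ramsey structure is fixed instead, and the formulas vary. In that setting we prove that first-order definability \emph{without negation} is undecidable. So is positive Horn definability, which plays the role for quantified constraint satisfaction that primitive positive definability plays for ordinary constraint satisfaction (\cite{cm13}). We do not settle the version in which the structure is fixed and negation is allowed; Section 6 explains what an undecidable example would require.

Canonical functions tell us where to look. We show that first-order definability in a reduct is decidable once one knows which of its finitely many canonical behaviours are elementary. We then design a canonical function which is elementary exactly when a given set of tiles has no periodic tiling. Tilings have been encoded in classes of finite structures before, for instance by Braunfeld for the joint embedding property (\cite{bra19}). The difficulty here is that amalgamation destroys the rigidity of a grid. We deal with this by making every defect in a grid carry a certificate that it is harmless.

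Section 1 collects the background. Section 2 defines the structures and states the main theorem, and Section 3 establishes their basic properties. Section 4 treats canonical functions and first-order definability, and Section 5 treats positive definability. Section 6 contains a summary and open questions.

\section{Preliminaries}
\subsection{Notational Conventions}
Signatures are finite and relational, substructures are induced, and definitions have no parameters. Tuples may have repeated entries. For a binary relation $N$ we write $N(z)$ for the set $\{a: N(z,a)\}$. For the model theory that we use, see \cite{hod97}.

\subsection{Ramsey Structures}
A countable structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is then $\aleph_0$-categorical and has quantifier elimination. Its \emph{age} is the class of finite structures which embed in it. It is \emph{finitely bounded} if its age is described by finitely many forbidden substructures, or equivalently by a universal sentence. This is how it is given to an algorithm.

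A class of finite ordered structures is \emph{Ramsey} if for all members $A,B$ there is a member $B'$ such that every $2$-colouring of the copies of $A$ in $B'$ is constant on the copies of $A$ within some copy of $B$. By a \emph{Ramsey structure} we mean a linearly ordered homogeneous structure whose age is Ramsey.

A \emph{free amalgamation class} is a class of finite structures, closed under isomorphisms and substructures, which contains the union of any two members that meet in a common substructure. No tuples are added to the relations in forming this union.

\begin{thm}[Ne\v{s}et\v{r}il and R\"odl \cite{nr77,nr83}; see also \cite{ehn21}]\label{nr}
The class of all linearly ordered expansions of the members of a free amalgamation class is a Ramsey amalgamation class.
\end{thm}

\subsection{Reducts and Definability}
A \emph{reduct} of a homogeneous structure $\Delta$ is a structure on the same domain whose relations are definable in $\Delta$. We present it by quantifier-free formulas. An $\aleph_0$-categorical structure is \emph{model-complete} if all its self-embeddings are elementary. In that case every definable relation is existentially definable.

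A formula is \emph{positive} if it is built from atomic formulas using $\wedge,\vee,\exists$ and $\forall$. It is \emph{positive Horn} if $\vee$ is not used either. An induction on formulas shows that surjective endomorphisms preserve all positive formulas.

\begin{thm}[\cite{bpt13}]\label{bpt}
Let $\Delta$ be a finitely bounded Ramsey structure with domain $D$. It is decidable, given quantifier-free definitions in $\Delta$ of relations $R_0,\ldots,R_n$, whether $R_0$ is existentially definable in $(D;R_1,\ldots,R_n)$.
\end{thm}

\subsection{Tilings}
A \emph{tile system} $T$ consists of a number $m\geq 1$ and two relations $H_T,V_T\subseteq\{1,\ldots,m\}^2$. A \emph{periodic tiling} is a map $t:\mathbb{Z}_n\times\mathbb{Z}_n\to\{1,\ldots,m\}$, for some $n\geq1$, such that for all $i,j$
\[(t(i,j),t(i+1,j))\in H_T \quad\text{and}\quad (t(i,j),t(i,j+1))\in V_T.\]

\begin{thm}[Gurevich and Koryakov \cite{gk72}]\label{gk}
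It is undecidable whether a tile system has a periodic tiling.
\end{thm}

\section{Defining the Structures}
The construction has three layers. The first describes tilings, the second is visible in the reduct, and the third is hidden from it.

Let $\rho$ consist of unary symbols $S,F,M,G$, binary symbols $E,H,V$ and a ternary symbol $L$. A \emph{run} in a $\rho$-structure is a sequence $p_0,\ldots,p_l$ with $S(p_0)$, $F(p_l)$ and $E(p_{i-1},p_i)$ for $1\leq i\leq l$. We say that a pair $(a,b)$ \emph{carries} $d$ if there is $c$ with $E(c,d)$, $L(a,b,c)$ and $\neg L(a,b,d)$. We write $a\to a'$ if $a,a'\in G$ and either $E(a,a')$ or $F(a)\wedge M(a')$.

\begin{Def}
Let $\varphi$ be the universal $\rho$-sentence which says the following.
\begin{enumerate}[(B1)]
\item If $S(x)$, then no other relation holds of the constant tuple $(x,\ldots,x)$.
\item $F$ and $M$ are subsets of $G$. If $E(x,y)$, then $G(x)$ implies $G(y)$, and $\neg G(x)\wedge G(y)$ implies $M(y)$.
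\item If $a,b\in G$, then $L(a,b,c)$ holds for every $c\in S$ and for no $c\in M$.
\item Let $a\to a'$ and $b\in G$. If $(a,b)$ carries $d$ and $(a',b)$ carries $d'$, then $H(d,d')$. If $(b,a)$ carries $d$ and $(b,a')$ carries $d'$, then $V(d,d')$.
\end{enumerate}
For a tile system $T$, a \emph{copy of $T$} is a tuple $(c_0,\ldots,c_m)$ such that $S(c_0)$ and $M(c_m)$ hold, and for all $1\leq i,j\leq m$ we have $E(c_{i-1},c_i)$, $\neg S(c_i)$ and
\[H(c_i,c_j)\Leftrightarrow (i,j)\in H_T,\qquad V(c_i,c_j)\Leftrightarrow(i,j)\in V_T.\]
Let $\theta_T$ be the quantifier-free formula defining the copies of $T$. Let $\varphi_T$ be the conjunction of $\varphi$ with the following universal statement: whenever $x_0,\ldots,x_j$ is an $E$-path with $S(x_0)$, then $\neg F(x_j)$ if $j<m$, and $\theta_T(x_0,\ldots,x_m)$ if $j=m$.
\end{Def}

From now on, $\psi$ is $\varphi$ or one of the sentences $\varphi_T$. Let $\sigma$ consist of $\rho$ together with a unary symbol $Z$, binary symbols $J,N,I$, a $4$-ary symbol $C$ and a $6$-ary symbol $Q$.

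Elements of $Z$ are called \emph{selectors}, and all other elements are \emph{points}. A pair $(y,y')$ of points, possibly equal, is a \emph{gap} if $\neg J(y,y')$. A set of points containing no gap is a \emph{clique}. For a selector $z$ and a set $X\subseteq N(z)$, a \emph{cut for $z$ on $X$} is a subset of $X$ which contains $X\cap I(z)$, is disjoint from $F$, and contains every $E$-successor in $X$ of each of its elements. So a cut exists exactly when $X$ contains no $E$-path from $I(z)$ to $F$.

\begin{Def}
Let $\cU_\psi$ be the class of finite $\sigma$-structures which satisfy the following.
\begin{enumerate}[(U1)]
\item The relations in $\rho\cup\{J,Q\}$ hold only among points. If $N(z,a)$, then $z$ is a selector and $a$ is a point. If $I(z,a)$, then $N(z,a)$ and $S(a)$.
\item Every clique induces a model of $\psi$.
\item If $C(z,y,y',a)$, then $y,y',a\in N(z)$ and $(y,y')$ is a gap.
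\item Suppose that $Q(y,y',w,w',a,b)$ holds, that these six points lie in $N(z)$, and that $(y,y')$ and $(w,w')$ are gaps. Then:
\begin{itemize}
\item $I(z,a)$ implies $C(z,y,y',a)$;
\item $F(a)$ implies $\neg C(z,y,y',a)$;
\item if $C(z,y,y',a)$, and $a=b$ or $E(a,b)$, then $C(z,w,w',b)$.
\end{itemize}
\end{enumerate}
\end{Def}

Remark: In words, (U4) says that wherever $Q$ holds, each gap in $N(z)$ names a cut for $z$, and all gaps name the same one.

\begin{Def}
Let $\cK_\psi$ be the class of expansions of members of $\cU_\psi$ by a set $P$ of points and a relation $K\subseteq N$ such that the following hold.
\begin{enumerate}[(K1)]
\item For every selector $z$, the set $K(z)$ is a cut for $z$ on $P\cap N(z)$.
\item $Q$ holds of every tuple in $P^6$.
\item For $y,y',a\in P$ and any $z$, we have $C(z,y,y',a)$ if and only if $(y,y')$ is a gap in $N(z)$ and $K(z,a)$.
\end{enumerate}
\end{Def}

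Lemma \ref{ramsey} will show that the linearly ordered members of $\cK_\psi$ form the age of a finitely bounded Ramsey structure. We call this structure $\Delta_\psi$ and its domain $D$. Its reduct to $\sigma$ is denoted by $\Gamma_\psi$. The relation that we shall try to define is
\[R=\{x\in D: P(x)\wedge S(x)\wedge J(x,x)\}.\]

\begin{Def}\label{theta}
For a tile system $T$, define the following relations in $\Delta_\varphi$:
\begin{align*}
W_T(z,x_0,\ldots,x_m)&\ \Leftrightarrow\ \theta_T(\bar x)\wedge\bigwedge_{i=0}^m N(z,x_i)\wedge\Big(I(z,x_0)\vee\bigvee_{i=1}^m\neg P(x_i)\Big),\\
N^*(z,a,u,v)&\ \Leftrightarrow\ \neg N(z,a)\vee u=v,\\
W_T^*(z,\bar x,u,v)&\ \Leftrightarrow\ \neg W_T(z,\bar x)\vee u=v.
\end{align*}
Let $\Theta_T$ be the reduct of $\Delta_\varphi$ whose relations are those in $\rho\cup\{J\}$, their complements, $\neq$, $N^*$ and $W_T^*$.
\end{Def}

We can now state the main theorem.

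\begin{thm}\label{main}
Let $T$ be a tile system.
\begin{enumerate}[(i)]
\item If $T$ has a periodic tiling, then $R$ has an $\exists\forall$-definition in $\Gamma_{\varphi_T}$, and $\Gamma_{\varphi_T}$ is not model-complete. Otherwise $\Gamma_{\varphi_T}$ is homogeneous, and $R$ has no first-order definition in it.
\item If $T$ has a periodic tiling, then $R$ has a positive Horn definition in $\Theta_T$. Otherwise $R$ has no positive definition in $\Theta_T$.
\end{enumerate}
\end{thm}

The presentations of $\Delta_{\varphi_T}$ and $\Theta_T$ can be computed from $T$, whereas $\Delta_\varphi$ does not depend on $T$. Moreover, $\Gamma_{\varphi_T}$ and $(\Gamma_{\varphi_T},R)$ are interdefinable exactly when $R$ is definable in $\Gamma_{\varphi_T}$. So Theorem \ref{gk} gives:

\begin{cor}\label{undecidable}
\begin{enumerate}[(i)]
\item It is undecidable whether two given reducts of a given finitely bounded Ramsey structure are first-order interdefinable. It is also undecidable whether a given reduct is model-complete.
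\item There is a finitely bounded Ramsey structure $\Delta$ for which it is undecidable, given quantifier-free definitions of $R_0,\ldots,R_n$ in $\Delta$, whether $R_0$ has a positive definition from $R_1,\ldots,R_n$. The same is true, for the same $\Delta$, of positive Horn definitions.
\end{enumerate}
\end{cor}

\section{Understanding the structures}
We begin with the link between runs and tilings.

\begin{lem}\label{tiling}
Let $T$ be a tile system.
\begin{enumerate}[(i)]
\item If some model of $\varphi$ contains a run and a copy of $T$, then $T$ has a periodic tiling. In particular this is so if some model of $\varphi_T$ contains a run.
\item If $T$ has a periodic tiling, then $\varphi_T$ has a model whose elements form a run $p_0,\ldots,p_l$, where $l\geq m$ and $(p_0,\ldots,p_m)$ is a copy of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (B1) and (B2), the run starts outside $G$ and ends in $G$. Let $a_0,\ldots,a_{n-1}$ be its final segment, starting at its first element in $G$. By (B2) this segment lies in $G$, and $M(a_0)$ holds. Hence $a_i\to a_{i+1}$ for all $i\in\mathbb{Z}_n$.

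Let $\bar c$ be the copy of $T$. By (B3), $L(a_i,a_j,c_0)$ holds and $L(a_i,a_j,c_m)$ fails. So we can choose $t(i,j)\in\{1,\ldots,m\}$ such that $(a_i,a_j)$ carries $c_{t(i,j)}$. By (B4), $t$ is a periodic tiling. For the last statement, note that in a model of $\varphi_T$ every run begins with a copy of $T$.

(ii) Let $t$ be a periodic tiling on $\mathbb{Z}_n^2$, and let $l=m+n-1$. On distinct elements $p_0,\ldots,p_l$, let $E$ consist of the pairs $(p_{i-1},p_i)$, and put
\[S=\{p_0\},\quad M=\{p_m\},\quad F=\{p_l\},\quad G=\{p_m,\ldots,p_l\}.\]
Let $H$ and $V$ be the copies of $H_T$ and $V_T$ on $p_1,\ldots,p_m$. Let $L$ consist of the triples $(p_{m+i},p_{m+j},p_k)$ with $0\leq i,j<n$ and $k<t(i,j)$. Then $(p_{m+i},p_{m+j})$ carries $p_{t(i,j)}$ and nothing else, which gives (B4). The other conditions are immediate.
\end{proof}

\begin{lem}\label{ramsey}
The linearly ordered members of $\cK_\psi$ form the age of a finitely bounded Ramsey structure.
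\end{lem}

\begin{proof}
All the axioms are universal sentences, and they can be computed from $\psi$.

For $A\in\cK_\psi$, obtain $A^\circ$ by deleting the tuples of $Q$ which lie in $P^6$ and the tuples of $C$ whose last three entries lie in $P$. The deleted tuples can be restored by the quantifier-free rules (K2) and (K3). So a map is an embedding $A\to B$ if and only if it is an embedding $A^\circ\to B^\circ$. By Theorem \ref{nr} and Fra\"iss\'e's theorem, it suffices to show that the structures $A^\circ$ form a free amalgamation class.

Let $A_1,A_2\in\cK_\psi$ meet in a common substructure. Take the union of $A_1^\circ$ and $A_2^\circ$, and then apply (K2) and (K3) to obtain a structure $A$. Both $A_1$ and $A_2$ are substructures of $A$, and we must show that $A\in\cK_\psi$.

Axioms (U1), (U3), (K2) and (K3) hold by construction. A clique lies within $A_1$ or within $A_2$, because all other pairs of points are gaps. This gives (U2). Each instance of (K1) concerns a selector $z$ together with either one point of $N(z)$ or an $E$-edge in $N(z)$. These elements are pairwise related by $N$ or $E$, so they too lie within one of the $A_i$.

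Finally, consider an instance of (U4). If all six points lie in $P$, then its conclusions follow from (K1) and (K3). Otherwise the $Q$-tuple comes from one of the two sides, say $A_1$. If $z\in A_1$, the whole instance lies in $A_1$. If not, then $N(z)\subseteq A_2$, and the whole instance lies in $A_2$.
\end{proof}

The next lemma is the heart of the construction. It says that only cliques can prevent the hidden relations from being extended.

\begin{lem}\label{lift}
Let $A$ be a finite substructure of $\Delta_\psi$, and put $P_A=P\cap A$. Let $B\in\cU_\psi$ extend the $\sigma$-reduct of $A$. Suppose that every selector $z\in B\setminus A$ for which $P_A\cap N(z)$ is a clique has a cut on $P_A\cap N(z)$. Then $B$ embeds in $\Gamma_\psi$ over $A$, with the elements of $B\setminus A$ mapped outside $P$.
\end{lem}

\begin{proof}
We expand $B$ to a member of $\cK_\psi$. Interpret $P$ as $P_A$, and keep $K(z)$ unchanged for the selectors $z\in A$. Then (K2) holds, and so do (K1) and (K3) for these selectors. Now let $z\in B\setminus A$ be a selector, and let $X=P_A\cap N(z)$.

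Case 1: $X$ contains a gap $(y,y')$. Put $K(z)=\{a\in X:C(z,y,y',a)\}$. Since $Q$ holds on $X^6$, we may apply (U4) throughout $X$. Taking $(w,w')=(y,y')$ shows that $K(z)$ is a cut. Taking $a=b$ shows that $K(z)$ does not depend on the chosen gap. Together with (U3), this gives (K3) for $z$.

Case 2: $X$ is a clique. Let $K(z)$ be the cut given by the hypothesis. Both sides of (K3) are false for $z$, the left side by (U3).

Extend the order of $A$ to $B$ in any way. The resulting structure is in the age of $\Delta_\psi$, so by homogeneity it embeds in $\Delta_\psi$ over $A$.
\end{proof}

By (U1), (U2), (B1) and (K2), all elements of $R$ have the same type in $\Delta_\psi$. The one-element structure of this type is in $\cK_\psi$, so $R$ is non-empty. We now show that a periodic tiling allows us to recognise $R$.

\begin{lem}\label{detect}
Suppose that $T$ has a periodic tiling, and let $\psi$ be $\varphi$ or $\varphi_T$. Let $\delta(x_0,\ldots,x_l)$ be the conjunction of all $\rho$-literals true of the run in Lemma \ref{tiling}(ii), together with all the formulas $J(x_i,x_j)$. Then the following hold in $\Delta_\psi$.
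\begin{enumerate}[(i)]
\item If $x_0\in R$, then there are $x_1,\ldots,x_l\in P$ such that $\delta(\bar x)$ holds and no $z$ satisfies $I(z,x_0)\wedge\bigwedge_{i=0}^l N(z,x_i)$.
\item If $\delta(\bar x)$ holds and $x_0\notin R$, then some $z$ satisfies $I(z,x_0)\wedge\bigwedge_{i=0}^l N(z,x_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expand the model in Lemma \ref{tiling}(ii) by letting $J$, $Q$ and $P$ hold everywhere, with no selectors. This is a member of $\cK_\psi$ in which $p_0$ has the type of the elements of $R$. By homogeneity we can embed it so that $p_0$ goes to $x_0$; let $x_i$ be the image of $p_i$. If there were such a $z$, then the cut $K(z)$ would contain $x_0$, hence every $x_i$, and hence an element of $F$. This is impossible.

(ii) Since $\delta$ implies $S(x_0)$ and $J(x_0,x_0)$, we have $x_0\notin P$. Add to $A=\{x_0,\ldots,x_l\}$ a selector $z$ with $N(z)=A$ and $I(z)=\{x_0\}$, and with no tuples in $C$. There are no gaps, so the result is in $\cU_\psi$. The empty set is a cut for $z$ on $P\cap A$, so Lemma \ref{lift} applies.
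\end{proof}

\section{First-order definability is undecidable}
\subsection{Canonical functions}
Let $\Delta$ be any Ramsey structure, with domain $D$. A function $g:D\to D$ is \emph{canonical} if the type of $g(\bar a)$ in $\Delta$ depends only on the type of $\bar a$. The resulting map on types is the \emph{behaviour} of $g$. A type in $\Delta$ is determined by the types of its subtuples of bounded length, so there are only finitely many behaviours. We use the following form of the canonisation theorem.

\begin{thm}[\cite{bpt13}; see also Theorem 5 of \cite{bp16}]\label{canon}
For every $f:D\to D$ there is a canonical $g:D\to D$ with the following property: for every finite tuple $\bar a$ there is $\alpha\in\Aut(\Delta)$ such that $g(\bar a)$ and $f(\alpha(\bar a))$ have the same type in $\Delta$.
\end{thm}

The argument for the next lemma is adapted from the construction of cores in \cite{mp21}.

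\begin{lem}\label{criterion}
A reduct $\Gamma$ of $\Delta$ is model-complete if and only if every self-embedding of $\Gamma$ which is canonical over $\Delta$ is elementary.
\end{lem}

\begin{proof}
The forward direction is trivial. For the converse, call a tuple $\bar a$ \emph{maximal} if $\bar a$ and $e(\bar a)$ satisfy the same existential formulas in $\Gamma$ for every self-embedding $e$ of $\Gamma$. Maximality is preserved by $\Aut(\Gamma)$ and passes to subtuples. Self-embeddings can only enlarge existential types, and there are finitely many existential types of each length. So every tuple is sent to a maximal one by some self-embedding.

Enumerate $D$ as $d_1,d_2,\ldots$, and consider the $\Delta$-types of the maximal tuples of the form $e(d_1,\ldots,d_n)$, where $e$ is a self-embedding of $\Gamma$. Under restriction they form an infinite, finitely branching tree. By K\"onig's lemma and the homogeneity of $\Delta$, there is a self-embedding $f$ of $\Gamma$ such that every tuple in its range is maximal.

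Let $g$ be the canonical function obtained from $f$ by Theorem \ref{canon}. It is again a self-embedding of $\Gamma$, and every tuple in its range is maximal. By assumption $g$ is elementary, so $\bar a$ and $g(\bar a)$ always lie in the same orbit of $\Aut(\Gamma)$. Hence every tuple is maximal, and $\Gamma$ is model-complete by Robinson's test.
\end{proof}

\begin{thm}\label{fixed}
Every reduct $\Gamma$ of $\Delta$ has a model-complete expansion by finitely many definable relations. If $\Delta$ is finitely bounded, then for each fixed $\Gamma$ it is decidable whether a given quantifier-free formula over $\Delta$ defines a relation which is first-order definable in $\Gamma$.
\end{thm}

\begin{proof}
Whether a canonical function preserves a relation definable in $\Delta$ depends only on its behaviour. For each behaviour of a non-elementary canonical self-embedding of $\Gamma$, choose a relation definable in $\Gamma$ which it fails to preserve. Add these finitely many relations to $\Gamma$, and call the result $\Gamma^+$. Every canonical self-embedding of $\Gamma^+$ is elementary for $\Gamma$, and therefore for $\Gamma^+$. By Lemma \ref{criterion}, $\Gamma^+$ is model-complete. So first-order definability in $\Gamma$ is the same as existential definability in $\Gamma^+$, and Theorem \ref{bpt} applies.
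\end{proof}

This proof needs one finite piece of information about $\Gamma$, namely which canonical behaviours are elementary. We show next that this information cannot be computed.

\subsection{Using canonical functions}
Replace $P$ and $K$ in $\Delta_\psi$ by empty relations. The finite substructures of the result still satisfy the axioms of $\cK_\psi$, so there is an embedding $r$ of the result in $\Delta_\psi$. The type of $r(\bar a)$ is obtained from the type of $\bar a$ by erasing $P$ and $K$. Hence $r$ is a canonical self-embedding of $\Gamma_\psi$ whose range is disjoint from $P$. We prove that, for $\psi=\varphi_T$, the function $r$ is elementary if and only if $T$ has no periodic tiling.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\psi=\varphi_T$.

Case 1: $T$ has a periodic tiling. By Lemma \ref{detect}, $R$ is defined in $\Gamma_\psi$ by
\[\exists x_1\ldots\exists x_l\,\forall z\,\Big(\delta(x_0,\ldots,x_l)\wedge\neg\Big(I(z,x_0)\wedge\bigwedge_{i=0}^lN(z,x_i)\Big)\Big).\]
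The function $r$ maps the non-empty set $R$ into its complement. So $r$ is not elementary, and $\Gamma_\psi$ is not model-complete.

Case 2: $T$ has no periodic tiling. By (U2) and Lemma \ref{tiling}(i), no clique in a member of $\cU_\psi$ contains a run. Since $I(z)\subseteq S$, every selector $z$ has a cut on every clique contained in $N(z)$. So the hypothesis of Lemma \ref{lift} always holds. That is, every extension in $\cU_\psi$ of a finite substructure of $\Gamma_\psi$ is realised over that substructure. By back-and-forth, $\Gamma_\psi$ is homogeneous. It therefore has quantifier elimination, and $r$ is elementary. As $r$ does not preserve $R$, the set $R$ is not definable in $\Gamma_\psi$.
\end{proof}

\section{Positive definability is undecidable over one structure}
Throughout this section we work in $\Delta_\varphi$. Its cliques contain runs for every tile system that has a periodic tiling. The relation $W_T$ is designed so that positive formulas can exploit a run only in the presence of a copy of $T$. Theorem \ref{main}(ii) splits into two lemmas.

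\begin{lem}\label{horn}
If $T$ has a periodic tiling, then $R$ has a positive Horn definition in $\Theta_T$.
\end{lem}

\begin{proof}
Take $\delta$ from Lemma \ref{detect}. We first claim that $R$ is defined by
\begin{equation}\label{eq}
\exists x_1\ldots\exists x_l\,\forall z\,\Big(\delta(\bar x)\wedge\Big(\neg W_T(z,x_0,\ldots,x_m)\vee\bigvee_{i=0}^l\neg N(z,x_i)\Big)\Big).
\end{equation}
If $x_0\in R$, take the witnesses from Lemma \ref{detect}(i). They lie in $P$, so $W_T(z,x_0,\ldots,x_m)$ implies $I(z,x_0)$, and \eqref{eq} holds. If $x_0\notin R$ and $\delta(\bar x)$ holds, then the selector from Lemma \ref{detect}(ii) falsifies every disjunct. This proves the claim.

We remove the disjunction with a chain of equalities, a standard device in quantified constraint satisfaction. The disjunction in \eqref{eq} is equivalent to
\[\exists u_0\ldots\exists u_{l+2}\,\Big(u_0\neq u_{l+2}\wedge\bigwedge_{i=0}^lN^*(z,x_i,u_i,u_{i+1})\wedge W_T^*(z,x_0,\ldots,x_m,u_{l+1},u_{l+2})\Big).\]
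Indeed, if all the disjuncts fail then the $u_i$ are forced to be equal, and if one holds then the chain can change its value there. Finally, $\delta$ is a conjunction of atomic formulas of $\Theta_T$.
\end{proof}

\begin{lem}\label{surjective}
If $T$ has no periodic tiling, then $\Theta_T$ has a bijective endomorphism which maps an element of $R$ outside $R$.
\end{lem}

\begin{proof}
Fix $s\in R$. Call a bijection $f:A\to A'$ between finite subsets of $D$ \emph{good} if $s\in A$ and the following hold.
\begin{enumerate}[(a)]
\item $f$ is an isomorphism for the signature $\rho\cup\{J,Z\}$, and $f$ maps tuples in $Q$ to tuples in $Q$.
\item $f(s)\notin P$, and $f$ maps every other element of $P\cap A$ into $P$.
\item For elements of $A$, $N(f(z),f(a))$ implies $N(z,a)$, and $W_T(f(z),f(\bar c))$ implies $W_T(z,\bar c)$.
\end{enumerate}
The map $s\mapsto r(s)$ is good. We show that any element of $D$ can be added to the domain, and to the range, of a good map. Back-and-forth then yields a permutation of $D$ satisfying (a)--(c). It preserves $N^*$ and $W_T^*$ by (c), so it is the required endomorphism.

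\textbf{Claim 1.} Any $e\in D\setminus A$ can be added to the domain of a good map.

\emph{Proof of Claim 1.} Add a new element $e'$ to the structure that $\Delta_\varphi$ induces on $A'$. Give it the relations in $\rho\cup\{J,Z\}$ which make $e\mapsto e'$ extend the isomorphism in (a), and put $e'\in P$ if and only if $e\in P$. Let $Q$ hold of every $6$-tuple of points containing $e'$. Let $e'$ occur in no tuple of $N$, $I$, $K$ or $C$.

The result is in $\cK_\varphi$. Axioms (U1) and (K2) hold by construction, and (U2) is inherited from $A\cup\{e\}$. Since $e'$ occurs in no tuple of $N$, there are no new instances of (U3), (U4) or (K1), and both sides of each new instance of (K3) are false. Extend the order in any way, and realise $e'$ in $\Delta_\varphi$ over $A'$. Conditions (a) and (b) hold by construction. Condition (c) holds because $e'$ occurs in no tuple of $N$ or $W_T$ within the new range.

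\textbf{Claim 2.} Any point $e'\in D\setminus A'$ can be added to the range of a good map.

\emph{Proof of Claim 2.} Add a new point $e$ to the $\sigma$-structure on $A$, with the relations in $\rho\cup\{J\}$ which make $e\mapsto e'$ extend the isomorphism in (a). For every selector $z\in A$, let $N(z,e)$ hold, and let $I(z,e)$ hold if $S(e)$. Let $e$ occur in no tuple of $Q$ or $C$. Then (U1) is clear, (U2) is inherited from $A'\cup\{e'\}$, and (U3) and (U4) have no new instances. By Lemma \ref{lift} we can realise $e$ over $A$, outside $P$.

Conditions (a) and (b), and the part of (c) about $N$, are clear. Suppose that $W_T(f(z),f(\bar c))$ holds, where $e$ occurs in $\bar c$. Then $\bar c$ is a copy of $T$ contained in $N(z)$. If $e=c_0$ then $I(z,c_0)$ holds. If $e=c_i$ for some $i\geq1$, then $c_i\notin P$. Either way $W_T(z,\bar c)$ holds.

\textbf{Claim 3.} Any selector $z'\in D\setminus A'$ can be added to the range of a good map.

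\emph{Proof of Claim 3.} Add a new selector $z$ to the $\sigma$-structure on $A$. Pull back $N$ and $C$ along $f$, so that for $a,y,y'\in A$
\[N(z,a)\Leftrightarrow N(z',f(a)),\qquad C(z,y,y',a)\Leftrightarrow C(z',f(y),f(y'),f(a)).\]
Let $X=P\cap N(z)$ and $Y=\{a\in A:I(z',f(a))\}$. Define
\[I(z)=\begin{cases}Y\setminus P&\text{if $X$ is a clique containing no copy of $T$,}\\ Y&\text{otherwise.}\end{cases}\]
The result is in $\cU_\varphi$. In particular, (U4) for $z$ follows from (U4) for $z'$, because $f$ preserves $Q$ and $I(z)\subseteq Y$.

We check the hypothesis of Lemma \ref{lift}, so suppose that $X$ is a clique. If $X$ contains no copy of $T$, then $X\cap I(z)$ is empty, and the empty set is a cut. If $X$ does contain a copy of $T$, then by (U2) and Lemma \ref{tiling}(i) it contains no run, and again a cut exists. So we can realise $z$ over $A$.

Only the part of (c) about $W_T$ remains to be checked. Suppose that $W_T(z',f(\bar c))$ holds. Then $\bar c$ is a copy of $T$ contained in $N(z)$. If $c_i\notin P$ for some $i\geq1$, we are done, so assume that $c_1,\ldots,c_m\in P$. These points are not in $S$, so they differ from $s$, and by (b) their images lie in $P$. Hence $I(z',f(c_0))$ holds, that is, $c_0\in Y$. If $c_0\notin P$, then $c_0\in I(z)$. If $c_0\in P$, then $\bar c$ is a copy of $T$ in $X$, so $I(z)=Y$ and again $c_0\in I(z)$. Thus $W_T(z,\bar c)$ holds, which proves the claim and the lemma.
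\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The first statement is Lemma \ref{horn}. The second follows from Lemma \ref{surjective}, as surjective endomorphisms preserve positive formulas.
\end{proof}

\section{Summary and Open Questions}
Lemma \ref{criterion} and Theorem \ref{fixed} reduce first-order definability to knowing which canonical behaviours are elementary. The canonical function $r$ erases a hidden set $P$, and it is elementary provided that $P$ never prevents a selector from being added. By Lemma \ref{lift}, this can only happen on a clique, since any gap names the cut that is needed. By Lemma \ref{tiling}, it happens on some clique exactly when there is a periodic tiling. This proves Corollary \ref{undecidable}(i). In Section 5 the tile system is moved from the forbidden substructures into a relation of the reduct, which proves Corollary \ref{undecidable}(ii).

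We finish with two questions.
\begin{itemize}
\item Is first-order definability, with negation, decidable over each \emph{fixed} finitely bounded Ramsey structure?
\item Is first-order interdefinability decidable for reducts of a given finitely bounded Ramsey structure in a binary signature?
\end{itemize}

By Corollary \ref{undecidable}(i), a positive answer to the first question cannot come from one algorithm that reads the forbidden substructures, as the results of \cite{bpt13} do. A negative answer would require a Ramsey structure with infinitely many reducts up to interdefinability. For if there are only finitely many, an algorithm can store the list, and identify any given reduct by searching for definitions in both directions. The second question asks whether our use of the relations $C$ and $Q$, which have higher arity, is essential.

\end{document}
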